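\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Wh}{\widehat W}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dpr}[1]{\langle #1\rangle}

\begin{document}

\title{Elliptic quantum Lax pairs via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chalykh proved that, for any root system, the elliptic Ruijsenaars Hamiltonians attached to minuscule and quasi-minuscule coweights have quantum Lax pairs with a spectral parameter and a classical limit. We give a short proof which works for all dominant coweights at once. It expands a classical Hamiltonian in Cherednik operators by subtracting leading terms. Divided differences show that the leading coefficients have no poles, and Liouville's theorem shows that they are constant. No formula for the Hamiltonians and no dual system is needed. The argument also covers all Hamiltonians of the elliptic van Diejen system.
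\end{abstract}

\maketitle

\section{Introduction}

Moser's Lax pair \cite{Mo} for the Calogero--Moser system has a quantum counterpart \cite{UHW}. This consists of two matrices $\mathcal L,\mathcal A$ with operator entries, related to the Hamiltonian $\widehat H$ by
\begin{equation}\label{lax}
[\mathcal L,\mathcal H]=[\mathcal A,\mathcal L]\,,\qquad \mathcal H=\widehat H\cdot\mathrm{Id}\,.
\end{equation}
Taken alone, \eqref{lax} is solved by $\mathcal A=-\mathcal H$. What matters is that the pair has a \emph{classical limit}, meaning that $\mathcal L$ and $(\ii\hbar)^{-1}\mathcal A$ have limits $L$ and $A$ as $\hbar\to0$. Then \eqref{lax} degenerates to $\{L,H\}=[A,L]$.

Chalykh \cite{Ch1} found a general source of such pairs in the Dunkl and Cherednik operators; see \cite{Ch2} for a survey of these operators. His main theorem \cite[Theorem 6.15]{Ch1} concerns the elliptic Ruijsenaars system \cite{Ru} and its versions for arbitrary root systems, due to Komori and Hikami \cite{KH98} after Cherednik \cite{C}. These systems have Hamiltonians $L^b$ labelled by dominant coweights. The theorem provides Lax pairs for $L^b$ when $b$ is minuscule or quasi-minuscule. The matrix $\mathcal L$ represents one of the commuting elliptic Cherednik operators $Y^\pi(\xi)$, which depend on a dynamical variable $\xi$. To obtain $\mathcal A$, one needs a combination of these operators with the same classical limit as $L^b$, that is, an identity
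\begin{equation}\label{goal}
L^b_c=\sum_\pi \kappa_\pi(\xi)\,Y^\pi_c(\xi)
\end{equation}
whose coefficients do not depend on the coordinates or momenta. In rank one, for example, the two simplest classical Cherednik operators are
\[
Y^{\pm}_c=\sigma_m(\pm x)\,e^{\pm\beta p}\mp\sigma_\xi(x)\,s\,e^{\beta p}\,,
\]
where $s$ is the reflection and $\sigma$ is the function \eqref{sigma}. The reflection cancels in $Y_c^++Y_c^-$, and what is left is the Ruijsenaars Hamiltonian.

In general, \eqref{goal} is the difficult part of the theorem. In \cite{Ch1} one renormalises the Cherednik operators and substitutes them into the Hamiltonians of the dual affine root system. Explicit formulas for those Hamiltonians are then used to cancel the poles in $\xi$, with separate arguments for minuscule and quasi-minuscule $b$. The result is shown to be independent of $\xi$, and is finally identified with $L^b_c$ up to a constant. The reliance on explicit formulas is the reason for the restriction on $b$, which is expected in \cite[\S\,6.4]{Ch1} to be unnecessary.

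We start from the other side of \eqref{goal}, keep $\xi$ fixed, and work in the coordinate $x$. The operators $Y^\pi_c$ have two properties which can be read off from their definition: their coefficients are quasi-periodic, and they belong to the ring generated by divided differences. Both properties pass to $L^b_c$ in a few lines. For generic $\xi$, any operator with these two properties is a linear combination of the $Y^\pi_c$, by induction on its leading term. This proves \eqref{goal} for every dominant $b$, without any of the steps listed above. We thus obtain Chalykh's theorem, with the same Lax pairs, together with its extension to all the Hamiltonians (Theorem \ref{main}). For the van Diejen system \cite{vD}, the higher Hamiltonians were treated in \cite[\S\,6.9]{Ch1} by means of a theorem of Rains \cite{Ra}. Here they require only a shift by half-periods.

The Lax matrix, and the passage from \eqref{goal} to a Lax pair, are taken from \cite{Ch1}. Liouville's theorem is used there too, in the variable $\xi$, following a suggestion of Etingof and ideas of \cite{EFMV}. Describing a Hecke algebra by local conditions and studying it through leading coefficients is the method of Ginzburg, Kapranov and Vasserot \cite{GKV} and of Rains \cite{Ra}; see \cite{ZZ} for a version with dynamical variables. Lemma \ref{nil} is an elementary relative of the Satake isomorphism between the centre and the spherical subalgebra, see \cite{EG,Ob} and \cite[Section 6]{Ra}. None of these results is assumed below. Apart from standard facts on Weyl groups and theta functions, we quote only the braid relations for the elliptic $R$-matrices, which are needed to define the system, and those for divided differences.

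Section \ref{s2} sets up the operators, states \eqref{goal} precisely as Proposition \ref{key}, and deduces the theorem. The proposition is proved in Section \ref{s3}. Section \ref{s4} treats the van Diejen system.

\section{Elliptic Cherednik operators and Lax pairs}\label{s2}

\subsection{}
Let $R$ be a reduced irreducible root system spanning a complexified Euclidean space $V$. We write $W$ for its Weyl group, $a_1,\dots,a_n$ for the simple roots and $\varphi$ for the highest root. The root, coroot and coweight lattices are $Q$, $Q^\vee$, $P^\vee$, and $b_1,\dots,b_n$ are the fundamental coweights. Vectors are regarded as linear functions by $\alpha(x)=\dpr{\alpha,x}$.

The group $\Wh=W\ltimes t(P^\vee)$ acts on the field $\CC(V)$ of meromorphic functions, with $t(\pi)f(x)=f(x+c\pi)$. We have $\CC(V)*\Wh=\D_q*W$, where $\D_q=\CC(V)*t(P^\vee)$ is the ring of difference operators. On the dynamical variable $\xi\in V$ the group $\Wh$ always acts through $W$, so that translations fix $\xi$.

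The affine roots are the functions $\alpha+k\delta$ with $\alpha\in R$, $k\in\Z$ and $\delta\equiv c$. Put $a_0=\delta-\varphi$. For $0\le i\le n$, let $s_i$ be the reflection in $a_i$ and let $\alpha_i\in R$ be the linear part of $a_i$. Every $w\in\Wh$ has a reduced decomposition
\begin{equation}\label{red}
w=s_{i_1}\cdots s_{i_l}\,\omega\,,\qquad l=l(w)\,,
\end{equation}
where $\omega$ lies in the subgroup $\Omega$ permuting $a_0,\dots,a_n$. The set $S(w)=\{a_{i_1},\,s_{i_1}a_{i_2},\dots\}$ consists of the $l(w)$ positive affine roots which $w^{-1}$ makes negative. We use two standard facts \cite[Chapter 2]{M}.
\begin{enumerate}
\item[(a)] For each $\alpha\in R$, the set $S(t(\pi))$ contains exactly $\max(\dpr{\alpha,\pi},0)$ roots $\alpha+k\delta$, with consecutive $k$. In particular, $l(t(\pi))$ is $W$-invariant in $\pi$ and additive on dominant coweights.
\item[(b)] If $\pi$ is dominant and $u\in W$, then $l(t(\pi)u)=l(t(\pi))+l(u)$.
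\end{enumerate}

\subsection{}
Let $\Gamma=\Z+\tau\Z$, let $\theta$ be the odd Jacobi theta function, and put
\begin{equation}\label{sigma}
\sigma_\mu(z)=\frac{\theta(z-\mu)\,\theta'(0)}{\theta(z)\,\theta(-\mu)}\,,\qquad \mu\notin\Gamma\,.
\end{equation}
This function is holomorphic for $z\notin\Gamma$, equals $z^{-1}+O(1)$ near $z=0$, has period $1$, and satisfies
\begin{equation}\label{sig}
\sigma_\mu(z+\tau)=e^{2\pi\ii\mu}\sigma_\mu(z)\,,\qquad
\sigma_{-\mu}(-z)=-\sigma_\mu(z)\,,\qquad
\sigma_\mu(z)\sigma_\mu(-z)=\wp(\mu)-\wp(z)\,.
\end{equation}
Choose $W$-invariant couplings $m_\alpha$, and set $m_i=m_{\alpha_i}$ and $\rho_m=\frac12\sum_{\alpha>0}m_\alpha\alpha$. Thus $\dpr{a_i^\vee,\rho_m}=m_i$ for $i\ge1$. Call $\xi\in V$ \emph{regular} if $\dpr{\alpha^\vee,\xi}\notin\Gamma$ for all $\alpha\in R$. For regular $\xi$, and $w$ as in \eqref{red}, define
\begin{equation}\label{T}
T_i(\xi)=\sigma_{m_i}(a_i)\,s_i-\sigma_{\dpr{\alpha_i^\vee,\xi}}(a_i)\,,\qquad
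T_w(\xi)=T_{i_1}(\xi)\,T_{i_2}(s_{i_1}\xi)\cdots T_{i_l}(s_{i_{l-1}}\cdots s_{i_1}\xi)\,\omega\,.
\end{equation}
In the notation of \cite{Ch1}, these are $R(a_i)s_i$ and $R_w\,w$. The Hamiltonians are defined by evaluating them at $\xi=-\rho_m$, so we assume that $\rho_m$ is regular, as is implicit in \cite{Ch1}.

By the Yang--Baxter relations of Komori and Hikami \cite[Theorems 3.2, 4.3]{KH98}, see also \cite[Sections 3, 5]{Ko}, \emph{the operator $T_w(\xi)$ does not depend on the reduced decomposition}. Hence
\begin{equation}\label{mult}
T_{w}(\xi)\,T_{w'}(w^{-1}\xi)=T_{ww'}(\xi)\qquad\text{if}\quad l(ww')=l(w)+l(w')\,.
\end{equation}
The last two identities in \eqref{sig} give
\begin{equation}\label{uni}
T_i(s_i\xi)\,T_i(\xi)=\wp(m_i)-\wp(\dpr{\alpha_i^\vee,\xi})\,.
\end{equation}
The \emph{elliptic Cherednik operators} are $Y^\pi(\xi)=T_{t(\pi)}(\xi)$, $\pi\in P^\vee$. The next lemma extends familiar arguments for dominant $\pi$ \cite{KH98,Ko}.

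\begin{lemma}\label{basic}
Let $\xi$ be regular.

(i) The operators $Y^\pi(\xi)$, $\pi\in P^\vee$, commute.

(ii) If $1\le i\le n$ and $\dpr{a_i^\vee,\xi}=-m_i$, then $(s_i-1)\,Y^\pi(\xi)\,(s_i+1)=0$ for every $\pi\in P^\vee$.
\end{lemma}

\begin{proof}
(i) For dominant coweights use (a) and \eqref{mult}. For generic $\xi$, by \eqref{uni}, the $T_w$ are invertible and \eqref{mult} holds for all $w,w'$ up to a nonzero constant factor. So $Y^{\pi-\pi'}$ is a multiple of $Y^\pi(Y^{\pi'})^{-1}$. As every coweight is a difference of dominant ones, the claim follows for generic $\xi$, and then for regular $\xi$ by continuity.

(ii) Here $T_i(s_i\xi)=\sigma_{m_i}(a_i)(s_i-1)$, and \eqref{uni} vanishes. If $s_it(\pi)$ is shorter than $t(\pi)$, then $Y^\pi(\xi)$ begins with $T_i(\xi)$, so $T_i(s_i\xi)Y^\pi(\xi)=0$. Otherwise lengths add on both sides of $s_i\,t(\pi)=t(s_i\pi)\,s_i$. Then $T_i(s_i\xi)Y^\pi(\xi)=Y^{s_i\pi}(s_i\xi)T_i(s_i\xi)$, which annihilates $s_i+1$.
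\end{proof}

Let $e=|W|^{-1}\sum_{u\in W}u$. For dominant $b$, the \emph{Hamiltonian} $L^b\in\D_q$ is defined by
\begin{equation}\label{ham}
Y^b(-\rho_m)\,e=L^b\,e\,.
\end{equation}
Part (ii) gives $s_iL^be=L^be$ for $i\geq 1$, so $L^b$ is $W$-invariant.

\subsection{}
Put $c=-\ii\hbar\beta$ with $\beta$ fixed. The coefficients of all the operators above are polynomials in functions $\sigma_\mu(\alpha+k\delta)$, so they expand in powers of $\hbar$. The \emph{classical limit} $X\mapsto X_c$ sets $\hbar=0$ in the coefficients and replaces $t(\pi)$ by a symbol $e^{\beta p_\pi}$ commuting with $\CC(V)$. It respects sums and products.

Write $\pi\prec b$ if $\pi\in b+Q^\vee$ and $l(t(\pi))<l(t(b))$. For a given $b$ there are finitely many such $\pi$.

\begin{prop}\label{key}
Let $b$ be a dominant coweight. There are meromorphic functions $\kappa_\pi(\xi)$, holomorphic at regular $\xi$, such that for all regular $\xi$
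\begin{equation}\label{exp}
L^b_c=\sum_{\pi\in Wb}Y^\pi_c(\xi)+\sum_{\pi\prec b}\kappa_\pi(\xi)\,Y^\pi_c(\xi)\,.
\end{equation}
\end{prop}

The proof is given in Section \ref{s3}.

\subsection{}
Fix a fundamental coweight $\lambda=b_k$, with stabiliser $W'\subset W$ and corresponding symmetriser $e'$. As in \cite{Ch1}, consider
\[
M=(\D_q*W)\otimes_{\D_q}\CC(V)\,,\qquad M'=e'M=\bigoplus_{j}e'w_j\otimes\CC(V)\,,
\]
where the $w_j$ represent $W'\backslash W$. Suppose that $X=\sum_{u\in W}X_uu$, with $X_u\in\D_q$, preserves $M'$. Then it acts on $M'$ by a matrix of size $|W|/|W'|$ over $\D_q$. Moving the group elements to the left shows that the entries are linear combinations, with rational coefficients, of $W$-conjugates of the $X_u$. A $W$-invariant $X\in\D_q$ acts by $X\cdot\mathrm{Id}$.

\begin{theorem}\label{main}
Let $\lambda$ be a fundamental coweight with stabiliser $W'$, and let $b$ be any dominant coweight. There is a quantum Lax pair $\mathcal L,\mathcal A$ of size $|W|/|W'|$ satisfying \eqref{lax} with $\widehat H=L^b$. It depends meromorphically on a spectral parameter $\eta$ and has a classical limit. The matrix $\mathcal L$ represents $Y^\lambda(-\rho_m+\eta\lambda)$ on $M'$, and so is the same for all $b$.
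\end{theorem}

\begin{proof}
The point $\xi=-\rho_m+\eta\lambda$ is regular for $\eta$ outside a discrete set. Put
\begin{equation}\label{A}
\widehat A=\sum_{\pi\in Wb}Y^\pi(\xi)+\sum_{\pi\prec b}\kappa_\pi(\xi)\,Y^\pi(\xi)-L^b\,.
\end{equation}
The group $W'$ is generated by the $s_i$ with $i\ne 0,k$, and $\dpr{a_i^\vee,\xi}=-m_i$ for these $i$. By Lemma \ref{basic}(ii), every $Y^\pi(\xi)$ preserves $M'$. Let $\mathcal L,\mathcal A$ be the matrices of $Y^\lambda(\xi)$ and $\widehat A$ on $M'$. By Lemma \ref{basic}(i) we have $[\mathcal L,\mathcal H+\mathcal A]=0$, which is \eqref{lax}. By Proposition \ref{key}, the coefficients of $\widehat A$ vanish at $\hbar=0$. Hence so do the entries of $\mathcal A$, and $(\ii\hbar)^{-1}\mathcal A$ has a classical limit.
\end{proof}

\begin{remark}
For minuscule $b$ there is no $\pi\prec b$, and for the quasi-minuscule coweight $b=\varphi^\vee$ there is only $\pi=0$. In these cases $\widehat A$ is $\sum_{\pi\in Wb}Y^\pi-L^b$ plus the constant which makes its classical limit zero. This is the Lax pair of \cite[Theorem 6.15]{Ch1}.
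\end{remark}

\section{Expansion of the classical Hamiltonians}\label{s3}

In this section we prove Proposition \ref{key}. Everything here is classical, so we drop the subscript $c$ and write $t(\pi)$ for $e^{\beta p_\pi}$. Thus we work in the crossed product $B=\CC(V)*\Wh$ in which translations commute with functions, and $a_i=\alpha_i$. Being $W$-invariant, $L^b$ is \emph{central} in $B$. In a formula for an element labelled by $w$, ``shorter terms'' means a $\CC(V)$-combination of group elements of length less than $l(w)$ in the same coset of $W\ltimes t(Q^\vee)$.

\subsection{}
We begin with quasi-periodicity. Call the hyperplanes $\dpr{\alpha,x}=\gamma$, with $\alpha\in R$ and $\gamma\in\Gamma$, \emph{mirrors}. For $\zeta\in V$, let $K_\zeta$ be the space of $f\in\CC(V)$ which are holomorphic off the mirrors and satisfy
\[
f(x+y+\tau y')=e^{2\pi\ii\dpr{\zeta,y'}}f(x)\qquad\text{for all}\quad y,y'\in P^\vee\,.
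\]
Then $K_\zeta K_{\zeta'}\subset K_{\zeta+\zeta'}$, $\,w(K_\zeta)=K_{w\zeta}$, and $\sigma_\mu(\alpha)\in K_{\mu\alpha}$.

Put $U_i=\sigma_{m_i}(\alpha_i)s_i$ and, for $w$ as in \eqref{red},
\[
U_w=U_{i_1}\cdots U_{i_l}\,\omega=G_w\,w\,,\qquad G_w=\prod_{\alpha+k\delta\in S(w)}\sigma_{m_\alpha}(\alpha)\,.
\]
The $U_w$ form a basis of $B$ over $\CC(V)$, and by \eqref{T}
\begin{equation}\label{tri}
Y^\pi(\xi)=U_{t(\pi)}+\text{shorter terms}\,.
\end{equation}
Since $U_i^2=\wp(m_i)-\wp(\alpha_i)\in K_0$, we have $U_wU_{w'}\in K_0\,U_{ww'}$ for all $w,w'$. Therefore the spaces
\[
E(\xi,\xi')=\bigoplus_{w\in\Wh}K_{\xi-w\xi'}\,U_w\qquad\text{satisfy}\qquad E(\xi,\xi')\,E(\xi',\xi'')\subset E(\xi,\xi'')\,.
\]

\begin{lemma}\label{per}
For regular $\xi$, the operators $Y^\pi(\xi)$ and $L^b$ lie in $E(\xi,\xi)$. More precisely,
\begin{equation}\label{Lb}
L^b=\sum_{\pi\in Wb}U_{t(\pi)}+\sum_{\pi\prec b}h_\pi\,U_{t(\pi)}\,,\qquad h_\pi\in K_0\,.
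\end{equation}
\end{lemma}

\begin{proof}
As $\xi-s_i\xi=\dpr{\alpha_i^\vee,\xi}\alpha_i$, we have $T_i(\xi)\in E(\xi,s_i\xi)$. Also $\omega\in E(\xi,\omega^{-1}\xi)$. Hence $T_w(\xi)\in E(\xi,w^{-1}\xi)$, and in particular $Y^\pi(\xi)\in E(\xi,\xi)$.

Thus $Y^b(-\rho_m)=\sum f_wU_w$ with $f_w\in K_{w\rho_m-\rho_m}$. Write $L^b=\sum h_\pi U_{t(\pi)}$. For dominant $\pi$, (b) and \eqref{ham} give
\[
h_\pi=\sum_{u\in W}f_{t(\pi)u}\,G_u\,.
\]
Here $G_u\in K_{\rho_m-u\rho_m}$, because $\sum_{\alpha\in S(u)}m_\alpha\alpha=\rho_m-u\rho_m$. So $h_\pi\in K_0$. By \eqref{tri} and (b), $h_b=1$, and $h_\pi=0$ for the other dominant $\pi$ unless $\pi\prec b$. Finally, $uU_{t(\pi)}u^{-1}=U_{t(u\pi)}$ by (a), so the invariance of $L^b$ gives $h_{u\pi}=u(h_\pi)$.
\end{proof}

\subsection{}
Next we look near $x=0$. Let $\OO\subset\CC(V)$ be the ring of functions holomorphic at $0$, and consider the divided differences
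\[
D_i=\alpha_i^{-1}(1-s_i)\in B\,,\qquad 0\le i\le n\,.
\]
They satisfy $D_i^2=0$ and the braid relations \cite{BGG,De}. This includes $i=0$: whenever $s_is_j$ has finite order and $i\neq j$, the roots $\alpha_i,\alpha_j$ form a base of a finite root system of rank two. So $D_w=D_{i_1}\cdots D_{i_l}\,\omega$ is well defined, and $D_iD_w$ is $D_{s_iw}$ if $l(s_iw)>l(w)$ and zero otherwise. For $f\in\OO$ we have $D_if=s_i(f)D_i+(f-s_i(f))/\alpha_i$, with the last term in $\OO$. It follows that
\[
N=\sum_{w\in\Wh}\OO\,D_w
\]
is a subring of $B$, a version of the nil-Hecke ring \cite{KK}. It contains $\Wh$, since $s_i=1-\alpha_iD_i$.

The function $\alpha\,\sigma_\mu(\alpha)$ is a unit of $\OO$. Hence $D_w$ is a unit of $\OO$ times $U_w$, plus shorter terms. Consequently,
\begin{equation}\label{lead}
\text{if $\textstyle\sum f_wU_w\in N$, then $f_w\in\OO$ for every $w$ of maximal length in its support.}
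\end{equation}

\begin{lemma}\label{nil}
For regular $\xi$, the operators $Y^\pi(\xi)$ and $L^b$ lie in $N$.
\end{lemma}

\begin{proof}
For $Y^\pi(\xi)$ it is enough to note that
\[
T_i(\xi)=-\alpha_i\sigma_{m_i}(\alpha_i)\,D_i+\bigl(\sigma_{m_i}(\alpha_i)-\sigma_{\dpr{\alpha_i^\vee,\xi}}(\alpha_i)\bigr)\in\OO D_i+\OO\,.
\]
By \eqref{ham}, this also gives $L^be\in N$.

Suppose that $L^b\notin N$, and take a longest $u$ in the finite group $W$ with $D_uL^b\notin N$. By maximality,
\[
(1-s_i)D_uL^b=\alpha_iD_iD_uL^b\in N\qquad(1\le i\le n)\,.
\]
So the class of $D_uL^b$ in the left $N$-module $B/N$ is fixed by $W$, and equals the class of $eD_uL^b$. But $L^b$ is central, so $eD_uL^b=(L^be)D_u\in N$. This is a contradiction.
\end{proof}

\subsection{}
The two properties together characterise the span of the Cherednik operators.

\begin{lemma}\label{span}
Let $\xi$ be regular, with $\xi-u\xi\notin Q+\tau Q$ for all $u\in W\setminus\{1\}$. Then $E(\xi,\xi)\cap N$ is spanned over $\CC$ by the $Y^\pi(\xi)$.
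\end{lemma}

\begin{proof}
Let $X=\sum f_wU_w$ be a nonzero element, and let $w$ have maximal length in its support. Then $f_w\in K_\zeta$ with $\zeta=\xi-w\xi$, and $f_w\in\OO$ by \eqref{lead}. The polar set of $f_w$ is a union of mirrors, invariant under $P^\vee+\tau P^\vee$. Since $\dpr{\alpha,P^\vee}=\Z$ for every root, each mirror has a translate through $0$. So $f_w$ is entire.

Expand $f_w$ in a Fourier series in $e^{2\pi\ii\dpr{\gamma,x}}$, $\gamma\in Q$. By quasi-periodicity, $\gamma$ can occur only if $\zeta\in\tau\gamma+Q$. By the assumption on $\xi$, this forces $w$ to be a translation $t(\pi)$. Then $\zeta=0$, only $\gamma=0$ occurs, and $f_w$ is constant.

The element $X-f_wY^\pi(\xi)$ again lies in $E(\xi,\xi)\cap N$. By \eqref{tri}, the subtraction removes the term $f_wU_w$ and changes only shorter terms. After finitely many such steps we reach zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
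For $\xi$ in the dense set described in Lemma \ref{span}, the three lemmas show that $L^b$ is a linear combination of the $Y^\pi(\xi)$. By \eqref{tri} and \eqref{Lb}, this combination has the form \eqref{exp}.

Now fix $x$ off the mirrors and compare the coefficients of $U_{t(\pi)}$, $\pi\prec b$, in \eqref{exp}. This gives a unitriangular linear system for the $\kappa_\pi$. Its entries and right-hand sides are polynomials in the quantities $\sigma_{\dpr{\alpha^\vee,\xi}}(\dpr{\alpha',x})$, $\alpha,\alpha'\in R$, with coefficients independent of $\xi$. So the $\kappa_\pi$ are such polynomials too. They are therefore meromorphic in $\xi$ and holomorphic at regular $\xi$, and \eqref{exp} extends to all regular $\xi$ by continuity.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Lax pairs for the elliptic van Diejen system}\label{s4}

\subsection{}
Let $R=\{\pm2\epsilon_i,\ \pm\epsilon_i\pm\epsilon_j\}$ be of type $C_n$, with $a_n=2\epsilon_n$ and $a_0=\delta-2\epsilon_1$. Replace each of the lattices $P^\vee$, $Q^\vee$, $Q$ by $\Lambda=\Z^n$, so that $\Omega$ is trivial. Let $(\omega_0,\dots,\omega_3)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$ and $(d_0,\dots,d_3)=(0,0,1,1)$. For $g\in\CC^4$, put
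\[
v_{\mu,g}(z)=\sum_{r=0}^3g_r\,e^{-2\pi\ii d_r\mu}\,\sigma_{2\mu}(z+\omega_r)\,.
\]
The couplings are now $m_0$, $\,m_1=\dots=m_{n-1}$, $\,m_n$ and $g,\overline g\in\CC^4$. In \eqref{T}, replace the functions $\sigma_\mu(a_n)$ in $T_n$ by $v_{\mu,g}(a_n/2)$, and the functions $\sigma_\mu(a_0)$ in $T_0$ by $v_{\mu,\overline g}(a_0/2)$. Define $\rho_m$ by $\dpr{a_i^\vee,\rho_m}=m_i$ for $i\ge1$. Call $\xi$ regular if $\dpr{\alpha,\xi}\notin\Gamma$ for all $\alpha\in R$, and assume again that $\rho_m$ is regular.

The operators $T_w(\xi)$ remain independent of the reduced decomposition \cite[Theorems 4.1, 4.2]{KH98}, and \eqref{ham} defines the van Diejen Hamiltonians. In place of the last two identities in \eqref{sig} we have
\begin{equation}\label{vv}
v_{-\mu,g}(-z)=-v_{\mu,g}(z)\,,\qquad
v_{\mu,g}(z)\,v_{\mu,g}(-z)=\sum_{r=0}^3\bigl((g_r^\vee)^2\wp(\mu+\omega_r)-g_r^2\wp(z+\omega_r)\bigr)\,,
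\end{equation}
where $g\mapsto g^\vee$ is an invertible linear map, see \cite[(4.5)]{KH98} and \cite[\S\,5.3]{Ch1}.

\begin{theorem}
Proposition \ref{key} and Theorem \ref{main} hold for the van Diejen system, for every dominant $b\in\Lambda$ and every $\lambda=\epsilon_1+\dots+\epsilon_k$.
\end{theorem}

\begin{proof}
Our operators, and the unitriangular system defining the $\kappa_\pi$, are polynomial in $g,\overline g$. So we may assume that all $g_r,\overline g_r$ are nonzero.

By \eqref{vv}, the relation \eqref{uni} holds for $i=0,n$ with $\wp$ replaced by another even nonconstant function. This is all that Lemma \ref{basic} requires. For a long root $\alpha$, the function $v_{\mu,g}(\alpha/2)$ lies in $K_{\mu\alpha}$, and its polar part $2g_0/\alpha$ at the origin is nonzero and independent of $\mu$. In $G_w$, a long root $\alpha+j\delta$ contributes $v_{m_n,g}(\alpha/2)$ if $j$ is even and $v_{m_0,\overline g}(\alpha/2)$ if $j$ is odd. As $\dpr{\alpha,\pi}$ is even, (a) shows that the two parities occur equally often in $S(t(\pi))$, so we still have $uU_{t(\pi)}u^{-1}=U_{t(u\pi)}$. Hence Lemmas \ref{per} and \ref{nil} and the property \eqref{lead} hold with the same proofs.

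The only new point is in the elimination in Lemma \ref{span}, which we need for $X=L^b$. A mirror $x_i=\omega_r$ with $r\neq0$ has no translate through $0$. However, every mirror has a translate through one of the four points $\omega_r\epsilon$, where $\epsilon=\epsilon_1+\dots+\epsilon_n$. It suffices to show that the leading coefficients are holomorphic at these points.

Define maps $\phi_r:K_\zeta\to K_\zeta$, one for each $\zeta$, by
\[
(\phi_rf)(x)=e^{-\pi\ii d_r\dpr{\zeta,\epsilon}}f(x+\omega_r\epsilon)\,.
\]
They are compatible with products. They are also compatible with the action of $W$, because $u\epsilon-\epsilon\in2\Lambda$ for $u\in W$. They fix $\sigma_\mu(\alpha)\in K_{\mu\alpha}$ for short $\alpha$. For long $\alpha$, they act on $v_{\mu,g}(\alpha/2)\in K_{\mu\alpha}$ by a permutation of $g_0,\dots,g_3$ depending only on $r$. The coefficients of $Y^\pi(\xi)$ and $L^b$ in the basis $U_w$ are built from these functions as in the proof of Lemma \ref{per}. So $\phi_r$ turns them into the corresponding coefficients for the permuted couplings $g,\overline g$.

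At each step of the elimination, the remainder $\sum f_wU_w$ is a $\CC$-linear combination of $L^b$ and the $Y^\pi(\xi)$. The $\phi_rf_w$ are the coefficients of the same combination for the permuted couplings, which lies in $N$ by Lemma \ref{nil}. By \eqref{lead}, $\phi_rf_w\in\OO$ for $w$ of maximal length. That is, $f_w$ is holomorphic at $\omega_r\epsilon$. The rest of the argument is unchanged.
\end{proof}

\end{document}
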